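\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bin}{Bin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The exact rank of random sparse matrices with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a symmetric complex matrix with no zero off the diagonal and keep each
entry with probability $p$, respecting the symmetry. Costello and Vu showed
that for $\Omega(\ln n/n)\le p\le 1/2$ the rank of the result is, with high
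probability, the largest that its pattern of zeros allows. We determine all
$p$ for which this holds. For $p=c/n$, where it fails, we find the exact rank
for all weights and all $c\ne e$. We also prove, in a sharp form, their
conjecture on the nonsingularity of symmetric matrices with arbitrary
independent entries.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

By a \emph{weight matrix} we mean a symmetric $n\times n$ complex matrix
$W=(w_{ij})$ with $w_{ij}\neq0$ for $i\ne j$. Its diagonal is arbitrary. Let
$\xi_{ij}=\xi_{ji}$, $i\le j$, be independent Bernoulli variables of mean $p$,
and let $Q=Q(W,p)$ be the matrix with entries $q_{ij}=w_{ij}\xi_{ij}$. Both $W$
and $p$ may depend on $n$, and \emph{whp} means with probability tending to $1$
as $n\to\infty$. A statement proved for every sequence of weight matrices
automatically holds uniformly in $W$.

The graph of $Q$ joins $i$ to $j$ when $q_{ij}\ne0$, so it may have loops. We
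write $N(S)$ for the set of vertices with a neighbor in $S$, and call $S$
\emph{non-expanding} if $|N(S)|<|S|$. The \emph{term rank} $\tau(B)$ of a matrix
$B$ is the largest number of nonzero entries of which no two share a row or a
column. It is an upper bound for the rank, and by K\H{o}nig's theorem
\[
\tau(Q)=\min_S\,(n-|S|+|N(S)|).
\]
The main theorem of Costello and Vu \cite{CV} states that if
$\Omega(\ln n/n)\le p\le1/2$, then for every $W$ we have whp
\begin{equation}\label{eq:CV}
\rank Q=\tau(Q).
\end{equation}
This is an instance of their principle that small configurations should be
responsible for all the dependencies in a random matrix.

Later work on smaller $p$ has gone in two directions. For the unweighted
adjacency matrix of $G(n,p)$, the asymptotic rank at $p=c/n$ was found by
Bordenave, Lelarge and Salez \cite{BLS1}. The exact rank was found by DeMichele,
Glasgow and Moreira \cite{DGM} for $np\to\infty$, and by Glasgow, Kwan, Sah and
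Sawhney \cite{GKSS} for $p=c/n$ with $c\ne e$. For arbitrary weights (and over
any field), van der Hofstad, M\"uller and Zhu \cite{HMZ} determined the rank at
$p=c/n$ up to an error $o(n)$. Here we obtain the exact rank for arbitrary
weights. We start with the precise range in which \eqref{eq:CV} is valid.

\begin{theorem}\label{thm:range}
For a sequence $p=p(n)\in[0,1]$ the following are equivalent.
\begin{itemize}
\item[(a)] For every sequence of weight matrices, \eqref{eq:CV} holds whp.
\item[(b)] The sequence $np$ has no limit point in $(0,\infty)$, and
$n(1-p)-\ln n\to\infty$.
\end{itemize}
\end{theorem}

The dependencies themselves can also be described. For $p=\Omega(\ln n/n)$ the
next statement is in \cite{CV}, and for unit weights a classification of the
minimal dependencies is in \cite{DGM}.

\begin{theorem}\label{thm:circuits}
Fix $\ep>0$, and suppose that $np\to\infty$ and $p\le1/2$. For every $W$, whp
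each minimal dependent set of rows of $Q$ is non-expanding and has size at most
$(1+\ep)\ln n/(np)$.
\end{theorem}

When $p=c/n$, formula \eqref{eq:CV} needs a correction, and the correction
depends on the weights. To state it we use the leaf removal of Karp and Sipser
\cite{KS}.

\begin{definition}
A \textbf{leaf} is a vertex $v$ with $N(v)=\{u\}$ for some $u\ne v$. To remove
it is to delete both $u$ and $v$. Remove leaves until none is left. Let $i(Q)$ be
the number of remaining vertices with empty neighborhood. The other remaining
vertices induce the \textbf{core}.
\end{definition}

Neither $i(Q)$ nor the core depends on the order of the removals (see Section
\ref{sec:constant}).

\begin{definition}
A set $\{u_1,\dots,u_k\}$ with $k\ge2$ is \textbf{balanced} if the core contains
a cycle $u_1v_1u_2v_2\dots u_kv_k$ such that the neighborhood of each $u_i$ in
the core is exactly $\{v_{i-1},v_i\}$, and
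\begin{equation}\label{eq:balanced}
\prod_{i=1}^k w_{u_iv_i}=(-1)^k\prod_{i=1}^k w_{v_iu_{i+1}} ,
\end{equation}
with indices modulo $k$. The number of balanced sets is denoted by $b(Q)$.
\end{definition}

In the matrix of the core, the columns $u_1,\dots,u_k$ of such a cycle vanish
outside the rows $v_1,\dots,v_k$. The resulting $k\times k$ block is nonsingular
if \eqref{eq:balanced} fails. If \eqref{eq:balanced} holds, its kernel is spanned
by one vector with no zero coordinate. Our principal result says that the
weights affect the rank in no other way.

\begin{theorem}\label{thm:constant}
Let $p=c/n$, where $c\ne e$ is a positive constant. For every $W$, whp
\[
\rank Q=\tau(Q)-b(Q)=n-i(Q)-b(Q).
\]
Moreover, $b(Q)$ is bounded in probability.
\end{theorem}

For unit weights, \eqref{eq:balanced} says that the length of the cycle is
divisible by $4$, and we recover the formula of \cite{GKSS} for $G(n,c/n)$. The
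value $c=e$ has to be excluded, since there $\tau(Q)-\rank Q$ can tend to
infinity (Section \ref{sec:open}). We do not obtain an exact formula at that
point.

In our last result the entries need not be identically distributed, and zero
plays no special role. For a symmetric matrix $A$, let $D(A)$ be the union of the
supports of the vectors in $\ker A$. Thus $D(A)$ is the set of rows that take
part in some dependency, and it is the support of a generic kernel vector.

\begin{theorem}\label{thm:general}
Let $A$ be a random symmetric $n\times n$ complex matrix. Suppose that the entries
above the diagonal are independent, that the diagonal is independent of them, and
that
\[
\sup_{z\in\C}\P(a_{ij}=z)\le1-p\qquad(i<j),
\]
where $np\to\infty$. Then for any $\omega=\omega(n)\to\infty$, whp
$|D(A)|\le\omega ne^{-np}$. In particular, if $np-\ln n\to\infty$ then $A$ is
whp nonsingular.
\end{theorem}

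Nonsingularity for $p=(1+\ep)\ln n/n$ is the first conjecture in the closing
section of \cite{CV}, where it is noted that the methods of \cite{CTV} reach
$p=n^{-1/2+\ep}$. For constant $p$ and real entries, Liang, Yu and Yu \cite{LYY}
recently proved an exponential bound on the singularity probability. For the
adjacency matrix of $G(n,p)$ the threshold $np-\ln n\to\infty$ is known
\cite{AE,BR}. The isolated vertices of $G(n,p)$ show that neither conclusion of
Theorem \ref{thm:general} can be improved.

\section{Outline of the Proofs and the Main Lemmas}\label{sec:outline}

Most of the work goes into Theorem \ref{thm:constant} for $c>e$. We shall see
that, given its vertex set, the core has the following distribution.

Fix constants $0<c_1<c_2$ and $j_0$. Let $V$ be a set of size $m\to\infty$, let
$c_1\le mp\le c_2$, and let $J\subset V$ have at most $j_0$ elements. Let $H$ be
the binomial random graph $G(V,p)$, conditioned on the event that every vertex
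outside $J$ has degree at least two. Let $A$ be the symmetric matrix with entry
$w_{uv}$ at each edge $uv$ of $H$, with fixed nonzero diagonal entries at the
vertices of $J$, and with zeros elsewhere. The graph of $A$ is its own core. In
Sections \ref{sec:outline}--\ref{sec:large}, degrees and neighborhoods ignore the
loops at $J$, and constants may depend on $c_1,c_2,j_0$.

\begin{theorem}\label{thm:core}
Whp $\corank A=b(A)$, and $b(A)$ is bounded in probability.
\end{theorem}

As in \cite{CTV,CV}, we add vertices one at a time and follow an exponential
function of the unexplained part of the corank. With bounded degrees, a typical
vertex does not carry enough randomness for this. We therefore keep some vertices
of large degree for the end, an idea of Ferber, Kwan, Sah and Sawhney \cite{FKSS}
that is also central in \cite{GKSS}. We choose these vertices so that their
neighborhoods are exactly independent, their degrees are random, and their
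removal creates no leaf. After that, nothing about a kernel vector matters except
the size of its support, and this is what allows arbitrary weights.

The first two lemmas describe one step. For a symmetric matrix $B$, fix a
symmetric $B^-$ with $BB^-B=B$. (Symmetrize any solution of $BXB=B$.) Generalized
inverses serve the same purpose in \cite{DGM,GKSS}.

\begin{lemma}\label{lem:border}
Let $B'=\left(\begin{smallmatrix}B&x\\x^T&a\end{smallmatrix}\right)$ with $B$
symmetric.
\begin{itemize}
\item[(i)] The space $\{(y,0):y\in\ker B,\ x^Ty=0\}$ has codimension at most one
in $\ker B'$. It equals $\ker B'$ if $x^Ty\neq0$ for some $y\in\ker B$, or if
$x^TB^-x\ne a$.
\item[(ii)] If $u\notin D(B)$, then $BB^-e_u=e_u$.
\end{itemize}
\end{lemma}

\begin{definition}
A complex polynomial in the variables $(z_u)_{u\in I}$ is
\textbf{$\beta$-dense} if it has degree one and contains at least $\beta|I|$
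variables, or has degree two and contains at least $\beta|I|^2$ monomials
$z_uz_v$ with $u\ne v$.
\end{definition}

\begin{lemma}\label{lem:LO}
For all $\beta,\eta\in(0,1)$ there is $\Delta$ such that the following holds when
$|I|$ is large. Let $z\in\{0,1\}^I$ be fixed on a set $I_0$ of size at most
$\beta|I|/2$, and let its support in $I\setminus I_0$ be a uniformly chosen set
of random size $\Bin(\Delta,1/2)$. Then $\P(f(z)=0)\le\eta$ for every
$\beta$-dense $f$.
\end{lemma}

The process must start from corank $o(m)$. The next lemma reduces this to a
question about the term rank. The bipartite graph of a matrix joins row $i$ to
column $j$ when the entry in position $(i,j)$ is nonzero.

\begin{lemma}\label{lem:girth}
Let $r\ge2$ be even. If the bipartite graph of a complex matrix $B$ has no cycle
of length at most $2r$, then $\rank B\ge(1-6/\ln r)\,\tau(B)$.
\end{lemma}

We now specify the vertices that may be kept for the end. Given $0<\delta<1$,
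let $U$ contain each vertex of $V\setminus J$ with probability $\delta$,
independently of everything else. Put
\[
V_1=\{v\notin U:|N(v)\setminus U|\ge2\},\qquad U_1=\{v\in U:N(v)\subset V_1\}.
\]
For every $T\subset U_1$, all vertices of $H-T$ outside $J$ still have degree at
least two.

\begin{lemma}\label{lem:basic}
There is a constant $C_0$, and for each fixed $\delta$ a constant $\kappa>0$,
such that whp $|V\setminus V_1|\le C_0\sqrt\delta\,m$ and $|U_1|\ge\kappa m$.
The number of cycles in $H$ of any fixed length is bounded in probability.
\end{lemma}

\begin{definition}
A set $S$ of vertices of $H-T$ is \textbf{closed} in $H-T$ if no vertex of $H-T$
outside $J$ has exactly one neighbor in $S$. It is \textbf{$u$-closed} if this
holds for the vertices outside $J\cup\{u\}$.
\end{definition}

If $B$ is the principal submatrix of $A$ on $V\setminus T$, then $\supp y$ is
closed when $By=0$, and $u$-closed when $By=e_u$. Such sets are controlled by the
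following lemma. A related analysis of sparse kernel vectors appears in
\cite{GKSS}.

\begin{lemma}\label{lem:small}
There are $\ep,\delta_0\in(0,1)$ such that for fixed $\delta\le\delta_0$ the
following hold whp.
\begin{itemize}
\item[(i)] There is a set $L$ of at most $\sqrt m$ vertices such that, whenever
$T\subset U_1$, $S$ is $u$-closed in $H-T$, $|S|\le\ep m$ and
$u\in S\cup N_{H-T}(S)$, we have $u\in L$.
\item[(ii)] If $S$ is closed in $H$ and $|S|\le\ep m$, then the edges of $H$
meeting $S$ form vertex-disjoint cycles that avoid $J$.
\end{itemize}
The total number of cycles that arise in \textup{(ii)} is bounded in probability.
\end{lemma}

\begin{lemma}\label{lem:large}
For every $\ep>0$ there is $\gamma>0$ such that whp every independent set $S$ of
$H$ with $|S|\ge\ep m$ has $|N(S)|\ge|S|+\gamma m$.
\end{lemma}

Section \ref{sec:core} derives Theorem \ref{thm:core} from these lemmas, and
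Sections \ref{sec:step}--\ref{sec:large} prove them. The results of the
introduction follow in Sections \ref{sec:constant}--\ref{sec:range}. Theorems
\ref{thm:range}, \ref{thm:circuits} and \ref{thm:general} need only Lemmas
\ref{lem:border} and \ref{lem:LO} from the list above.

\section{Proof of Theorem \ref{thm:core}}\label{sec:core}

Take $\ep,\delta_0$ from Lemma \ref{lem:small}, and then $\gamma$ from Lemma
\ref{lem:large}. Fix $\delta\le\min(\delta_0,\gamma/2)$ with
$C_0\sqrt\delta\le\ep/2$. Whp
\begin{equation}\label{eq:sizes}
|U|\le\gamma m,\qquad|V\setminus V_1|\le\ep m/2,\qquad|U_1|\ge\kappa m.
\end{equation}
Let $0<\eta\le1/32$ be arbitrary, and take $\Delta$ from Lemma \ref{lem:LO} with
$\beta=\ep/10$.

\medskip\noindent\textbf{Step 1: choosing the last vertices.}
Condition on $U$, $U_1$ and $H-U_1$. These determine $V_1$, and we assume that
they satisfy \eqref{eq:sizes}. The graphs $H$ consistent with this information
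are exactly those obtained by giving each vertex of $U_1$ an arbitrary
neighborhood of size at least two in $V_1$. Indeed, any such choice satisfies the
degree condition and changes neither $H-U$ nor the neighborhood of a vertex in
$U\setminus U_1$. The probability of a graph is proportional to
$(p/(1-p))^{e(H)}$. Hence the neighborhoods of the vertices of $U_1$ are
independent, and each is a $p$-random subset of $V_1$ conditioned to have size at
least two.

Let $\nu$ be the law of a uniformly chosen subset of $V_1$ of random size
$2+\Bin(\Delta,1/2)$. Since $c_1/2\le p|V_1|\le c_2$, a neighborhood has each of
the sizes $2,\dots,\Delta+2$ with probability at least some constant $\rho>0$.
Its law can therefore be written as $\rho\nu+(1-\rho)\nu'$. Let $T$ be the set of
vertices of $U_1$ that use the component $\nu$. Reveal $T$ and the neighborhoods
of the other vertices of $U_1$. Whp $k:=|T|\ge\rho\kappa m/2$, and the
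neighborhoods of the vertices of $T$ are still independent with law $\nu$.

Write $T=\{v_1,\dots,v_k\}$, and let $A_t$ be the principal submatrix of $A$ on
$V\setminus\{v_{t+1},\dots,v_k\}$. Thus $A_0$ has been revealed and $A_k=A$.

\medskip\noindent\textbf{Step 2: the initial corank.}
In this step neighborhoods are taken in $H-T$. Let $S$ be minimal under inclusion
among the sets that maximize $|S|-|N(S)|$. The neighborhood of $S\setminus N(S)$
lies in $N(S)\setminus S$, so $S\setminus N(S)$ is also a maximizer. Thus $S$ is
independent. It is also closed, for if some vertex had a unique neighbor in $S$,
we could delete that neighbor from $S$.

Suppose that the conclusions of Lemmas \ref{lem:small} and \ref{lem:large} hold.
If $|S|\le\ep m$, then $S\subset L$. Otherwise
$|N(S)|\ge|S|+\gamma m-|T|\ge|S|$. In both cases $|S|-|N(S)|\le\sqrt m$. So whp
$\tau(A_0)\ge m-k-\sqrt m$.

Fix an even $r$. Delete $J$ and one vertex from each cycle of length at most
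$2r$. By Lemma \ref{lem:basic}, whp this deletes at most $\sqrt m$ vertices. A
cycle in the bipartite graph of the remaining matrix projects to a closed
non-backtracking walk, so it is longer than $2r$. Lemma \ref{lem:girth} now gives
$\corank A_0\le 6m/\ln r+O(\sqrt m)$. Taking $r$ large, we obtain whp
\begin{equation}\label{eq:start}
\corank A_0\le k/4.
\end{equation}

\medskip\noindent\textbf{Step 3: adding the vertices of $T$.}
Call a vector \emph{sparse} if its support has size at most $\ep m$. Let $K_t$ be
the span of the sparse vectors in $\ker A_t$, and put
$Y_t=\dim(\ker A_t/K_t)$. Let $L_t$ be the set of vertices $u$ for which some
sparse $y$ satisfies $A_ty=e_u$, or satisfies $A_ty=0$ and $y_u\ne0$. Call $A_t$
\emph{good} if $|L_t|\le\sqrt m$. By Lemma \ref{lem:small}(i), whp all the $A_t$
are good.

Suppose that $A_t$ has been revealed and is good. The new diagonal entry is zero.
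The new column $x$ has $x_u=w_{uv_{t+1}}z_u$ on $V_1$ and vanishes elsewhere,
where $z$ is the indicator of a set with law $\nu$. Lemma \ref{lem:LO} applies to
$z$ once we condition on two randomly chosen elements of this set.

Write $x^\perp=\{y:x^Ty=0\}$. The vectors of $K_t$ are supported in $L_t$, so
they are all sparse, and $K_t\cap x^\perp$ embeds in $K_{t+1}$. By Lemma
\ref{lem:border}(i),
\begin{equation}\label{eq:Y}
Y_{t+1}\le\dim\frac{\ker A_t\cap x^\perp}{K_t\cap x^\perp}+1\le Y_t+1,
\end{equation}
and the term $+1$ can be dropped if $\ker A_t\not\subset x^\perp$ or
$x^TA_t^-x\ne0$.

\emph{Case 1: $Y_t>0$.} Some $y\in\ker A_t$ is not sparse. By \eqref{eq:sizes},
$x^Ty$ is a $\beta$-dense linear form in $z$, so it vanishes with probability at
most $\eta$. The support of $x$ meets $L_t$ with probability $O(\Delta/\sqrt m)$.
If neither event occurs, then $x^\perp$ contains $K_t$ but not $\ker A_t$. Hence
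$Y_{t+1}\le Y_t-1$ with probability at least $1-2\eta$.

\emph{Case 2: $Y_t=0$.} Now $D(A_t)\subset L_t$. For $u\in V_1\setminus L_t$, the
column $y=A_t^-e_u$ solves $A_ty=e_u$ by Lemma \ref{lem:border}(ii), so it is not
sparse. It therefore has at least $\ep m/2$ nonzero entries in $V_1$. As $A_t^-$
is symmetric, $x^TA_t^-x$ is a $\beta$-dense quadratic form in $z$. Hence
$Y_{t+1}=0$ with probability at least $1-\eta$.

Put $X_t=4^{Y_t}-1$ if $A_0,\dots,A_{t-1}$ are good, and $X_t=0$ otherwise. Since
$4^{Y-1}+2\eta4^{Y+1}\le4^Y/2$, the two cases and \eqref{eq:Y} give
\[
\E(X_{t+1}\mid A_0,\dots,A_t)\le X_t/2+3\eta .
\]
Given any outcome of Step 1 that satisfies \eqref{eq:start}, it follows that
$\E X_k\le2^{-k/2}+6\eta$. A nonzero value of $X_k$ is at least $3$. So with
probability at least $1-2\eta-o(1)$ the matrix $A$ is good and $Y_k=0$, which
implies $|D(A)|\le\sqrt m$. The last event does not involve $\eta$, so it holds
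whp.

\medskip\noindent\textbf{Step 4: identifying the kernel.}
The set $S=D(A)$ is closed. By Lemma \ref{lem:small}(ii), whp the edges meeting
$S$ form disjoint cycles avoiding $J$. A vertex of $S\cap J$ would then be
isolated in $H$, which is impossible because its diagonal entry is nonzero. So
every vertex of $S$ has degree two and lies on one of the cycles. As $S$ is
closed, it contains either all the vertices of such a cycle or every second one.

The columns indexed by $S$ thus split into square blocks on disjoint sets of
rows. There is one block for each odd cycle, and one for each color class of an
even cycle that is contained in $S$. The determinant of an odd cycle is twice the
product of its weights, so it is nonzero. A color class contributes one to the
corank if it is balanced, and zero otherwise. Conversely, a balanced set is the
support of a kernel vector, so it lies in $S$ and is one of these classes. Hence
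$\corank A=b(A)$. Each cycle carries at most two balanced sets, so $b(A)$ is
bounded in probability by Lemma \ref{lem:small}. \qed

\section{Proofs of Lemmas \ref{lem:border} and \ref{lem:LO}}\label{sec:step}

\begin{proof}[Proof of Lemma \ref{lem:border}]
The space in (i) consists of the kernel vectors of $B'$ whose last coordinate is
zero. If $(y,1)\in\ker B'$, then $x=-By$. So $x^T$ annihilates $\ker B$, and
$a=-x^Ty=y^TBy=x^TB^-x$. For (ii), the range of $B$ is the annihilator of
$\ker B$, so it contains $e_u$, and $BB^-$ is the identity on this range.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LO}]
We use a Littlewood--Offord theorem of Razborov and Viola \cite{RV}; see also
\cite[Theorem 1.3]{MNV}. Suppose that a real multilinear polynomial of degree one
or two has $r$ monomials of top degree on pairwise disjoint sets of variables.
Then it vanishes at a uniformly random point of the discrete cube with
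probability $O(r^{-1/16})$. The same holds for complex coefficients: multiply by
a generic complex number and take real parts.

Generate $z$ by choosing distinct random elements $u_1,\dots,u_\Delta$ of
$I\setminus I_0$ and letting the $z_{u_j}$ be independent fair bits. Up to an
error $O(\Delta^2/|I|)$ in total variation, the $u_j$ are independent and
uniform. At least $\beta|I|/2$ of the variables, or $\beta|I|^2/2$ of the
monomials, in the definition of density avoid $I_0$. So in the linear case
$z_{u_j}$ occurs in $f$ with probability at least $\beta/2$, and in the quadratic
case $z_{u_{2j-1}}z_{u_{2j}}$ occurs with probability at least $\beta$. For large
$\Delta$ and $|I|$, with probability at least $1-\eta/2$ the multilinear
polynomial induced on the fair bits has at least $\beta\Delta/4$ disjoint
monomials of top degree. It then vanishes with probability at most $\eta/2$.
\end{proof}

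\section{Proof of Lemma \ref{lem:girth}}

We combine matrix scaling, which Barak, Dvir, Wigderson and Yehudayoff
\cite{BDWY} used to bound ranks, with the familiar agreement between spectral
moments and moments of the matching polynomial (compare \cite{God}).

Pass to a square submatrix of order $\tau(B)$ with full term rank. After
permuting rows and columns, it is block triangular with fully indecomposable
diagonal blocks. Its rank is at least the sum of the ranks of these blocks, so we
may assume that $B$ itself is fully indecomposable, of order $k$. By the theorem
of Sinkhorn and Knopp \cite{SK}, we can multiply the rows and columns by positive
numbers so that $P=(|b_{ij}|^2)$ is doubly stochastic.

Give the edges of the bipartite graph the weights $|b_{ij}|^2$, and let
$\mu_\ell$ be the sum, over the matchings with $\ell$ edges, of the product of
their weights. The weights at each vertex sum to one. By the theorem of Heilmann
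and Lieb \cite{HL}, the zeros of $\sum_\ell(-1)^\ell\mu_\ell x^{2k-2\ell}$ are
therefore real and lie in $[-2,2]$. In other words, $\mu_\ell$ is the $\ell$-th
elementary symmetric function of some numbers
$\theta_1,\dots,\theta_k\in[0,4]$. The van der Waerden inequality \cite{Ego,Fal}
gives
\[
\prod_i\theta_i=\operatorname{per}P\ge k!/k^k\ge e^{-k}.
\]

Let $s_1,\dots,s_k$ be the eigenvalues of $BB^*$. Their $\ell$-th elementary
symmetric function is the sum of the squared moduli of the $\ell\times\ell$
minors of $B$. For $\ell\le r$ each such minor has at most one nonzero term, since
two would produce a cycle of length at most $2\ell$. The sum is then $\mu_\ell$.
By Newton's identities, the $s_i$ and the $\theta_i$ have the same power sums up
to order $r$. As $r$ is even,
\[
\corank B\le\sum_i(1-s_i/4)^r=\sum_i(1-\theta_i/4)^r .
\]
The numbers $\ln(4/\theta_i)$ are nonnegative, with sum at most $(1+\ln4)k$. So
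at most $5k/\ln r$ of the $\theta_i$ are below $4/\sqrt r$. Each of the others
contributes at most $e^{-\sqrt r}\le1/\ln r$. \qed

\section{Proof of Lemma \ref{lem:basic}}\label{sec:pairing}

We first make a standard reduction to the pairing model, which the next two
sections will also use.

Let $M=e(H)$. The event on which $G(V,p)$ is conditioned is increasing, and by
Harris's inequality it has probability at least $e^{-O(m)}$. The Chernoff bound
then gives $M=O(m)$ whp. In $G(V,p)$ there are whp $\Omega(m)$ vertices of degree
at least three, and by Harris's inequality the same is true in $H$. So whp
$2M/m\ge2+\Omega(1)$. Condition on such a value of $M$. Let $\pi_\lambda$ be the
Poisson$(\lambda)$ law conditioned to be at least two, with $\lambda$ chosen so
that its mean is $2M/m$. Then $\lambda$ lies in a fixed compact interval
$\Lambda\subset(0,\infty)$.

Take independent variables $d_v$, with law $\pi_\lambda$ for $v\notin J$ and
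Poisson$(\lambda)$ for $v\in J$. Condition on $\sum d_v=2M$, an event of
probability $\Omega(m^{-1/2})$ by the local limit theorem. Attach $d_v$ half-edges
to $v$, pair them uniformly at random, and condition on getting a simple graph.
All admissible graphs with $M$ edges are equally likely, so the result is
distributed as $H$. Before any conditioning, Chebyshev's inequality and a union
bound show that with probability $1-o(m^{-1/2})$
\begin{equation}\label{eq:degrees}
\sum_v4^{d_v}\le Cm,\qquad\max_vd_v=o(\ln m),\qquad
\sum_j\Big|\frac{\#\{v:d_v=j\}}m-\pi_\lambda(j)\Big|=o(1),
\end{equation}
where $C$ is a constant. For such degrees the pairing is simple with probability
bounded away from zero \cite{Jan}. Hence $H$ satisfies \eqref{eq:degrees} whp.

It is therefore enough to prove Lemmas \ref{lem:basic}, \ref{lem:small} and
\ref{lem:large} for fixed degrees satisfying \eqref{eq:degrees}, and we may
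estimate probabilities in the unconditioned pairing. All constants will be uniform
over $\Lambda$, so by passing to subsequences we may assume that $\lambda$
converges. The graph then converges locally in probability to the unimodular
Galton--Watson tree with degree law $\pi_\lambda$ \cite[Chapter 4]{vdH}.

Write $\vol(S)=\sum_{v\in S}d_v$. By \eqref{eq:degrees} and Cauchy--Schwarz,
\begin{equation}\label{eq:vol}
\vol(S)\le\sqrt{C|S|m}.
\end{equation}
The generating functions of the degree law and of the offspring law are
\[
\phi(x)=\frac{e^{\lambda x}-1-\lambda x}{e^\lambda-1-\lambda},\qquad
\psi(x)=\frac{\phi'(x)}{\phi'(1)}=\frac{e^{\lambda x}-1}{e^\lambda-1},
\]
and we record that
\begin{equation}\label{eq:subcritical}
\psi'(0)\psi'(1)=\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2<1 .
\end{equation}

We turn to the lemma. Whp $|U|\le2\delta m$. Since
$V\setminus V_1\subset J\cup U\cup N(U)$, the first bound follows from
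\eqref{eq:vol}. By local convergence, whp there are $\Omega(m)$ vertices $v$ of
degree two, with both neighbors of degree three, whose ball of radius two is a
tree avoiding $J$. Such a $v$ lies in $U_1$ if it is the only vertex of $U$ in
this ball, which has probability $\delta(1-\delta)^6$. Each of these balls meets
at most $m^{o(1)}$ others, so Chebyshev's inequality gives $|U_1|\ge\kappa m$
whp. Finally, the expected number of cycles of a fixed length $\ell$ is at most
$(\sum d_v^2/(2M-2\ell))^\ell=O(1)$. \qed

\section{Proof of Lemma \ref{lem:small}}

Condition on $U$ with $|U|\le2\delta m$. By \eqref{eq:vol}, $\vol(U)\le\zeta m$,
where $\zeta=\sqrt{2C\delta_0}$.

Let $F$ be a connected subgraph of $H$ with at least one edge and with a
distinguished root. Its \emph{nodes} are the root, its vertices in $J$, and its
vertices of $F$-degree at least three. Suppose that all its other vertices have
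$F$-degree two. Then $F$ decomposes into \emph{threads}, that is, paths (possibly
closed) whose ends are nodes and whose interior vertices are not. An interior
vertex $v$ is \emph{light} if $d_v=2$, or if $v\notin U$ and all the edges at $v$
outside $F$ lead to $U$. We call $F$ a \emph{frame} if, on each thread, the
interior vertices in odd positions are all light or those in even positions are
all light. Put
\[
\chi(F)=e(F)-v(F)+|V(F)\cap J|.
\]
A frame that is a tree has a vertex of degree one other than the root, and this
vertex is in $J$. So $\chi(F)\ge0$ for every frame.

\medskip\noindent\textbf{Claim.}
\emph{Let $\ep_0$ and $\delta_0$ be small enough, and consider the frames with at
most $\ep_0m$ edges. Their expected number is at most $m^{o(1)}$. The expected
number with $\chi\ge1$ is $o(1)$, and the expected number avoiding $J$ is $O(1)$.}

\begin{proof}
Put $h=2M-2\ep_0m$. Any $e\le\ep_0m$ prescribed pairs of half-edges are present
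with probability at most $h^{-e}$. Given the pairs of $F$, expose one at a time
the partners of the remaining half-edges at the vertices that are required to be
light. None of these half-edges belongs to $U$, and each must be paired with a
half-edge of $U$. This can succeed at most $\zeta m$ times, so at least $m$
partners are always available. Each attempt thus succeeds with probability at
most $\zeta$.

Accordingly, an unrestricted interior vertex and a light one, each taken with one
edge of its thread, contribute at most the factors
\[
\mu=\frac1h\sum_vd_v(d_v-1),\qquad
\mu'=\frac1h\sum_{v:\,d_v\ge2}d_v(d_v-1)\zeta^{d_v-2}.
\]
For small $\ep_0,\delta_0$ and large $m$, these are as close as we wish to
$\psi'(1)$ and $\psi'(0)$. By \eqref{eq:subcritical}, $\mu\mu'$ is then at most a
constant less than one. The total contribution of the possible threads between
two given half-edges is therefore at most
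\[
\frac1h\sum_{\ell\ge0}\Big(\mu^{\lceil\ell/2\rceil}(\mu')^{\lfloor\ell/2\rfloor}
+(\mu')^{\lceil\ell/2\rceil}\mu^{\lfloor\ell/2\rfloor}\Big)\le\frac{C_1}m .
\]

Suppose that $F$ has $t$ threads and $s$ nodes outside $J$. Then $\chi=t-s$. Also
$2t\ge3(s-1)$, so $s\le2\chi+3$ and $t\le3\chi+3$. By \eqref{eq:degrees}, the
nodes and the half-edges used at them can be chosen in at most
$2^{\vol(J)}(Cm)^s/s!$ ways. There are at most $s+j_0$ choices for the root, and
at most $(2t)^t$ ways to match the $2t$ half-edges as the ends of threads. Using
$t^s/s!\le e^t$, we see that the expected number of frames with a given $\chi$ is
at most
\[
2^{\vol(J)}\sum_{s\le2\chi+3}(s+j_0)\frac{(Cm)^s}{s!}\Big(\frac{2C_1t}m\Big)^t
\le2^{\vol(J)}C_2\Big(\frac{C_2(\chi+1)}m\Big)^{\chi}.
\]
For frames avoiding $J$ the factor $2^{\vol(J)}=m^{o(1)}$ is absent. The
constants $C_1,C_2$ remain valid when $\ep_0$ is decreased, so we may assume that
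$C_2\ep_0<1/4$. Since $\chi\le t\le\ep_0m$, the sum of $(C_2(\chi+1)/m)^\chi$
over $\chi\ge1$ is $O(1/m)$. The claim follows.
\end{proof}

Choose $\ep<1$ with $\sqrt{C\ep}\le\ep_0$. Let $L$ consist of $J$ and the roots
of all frames with at most $\ep_0m$ edges. By the claim, whp $|L|\le\sqrt m$ and
all these frames have $\chi=0$.

Let $T,S,u$ be as in (i). We may assume that $u\notin J$, and then $u$ lies on an
edge of $H-T$ that meets $S$. In the graph formed by all such edges, let $F$ be
the component of $u$, rooted at $u$. By \eqref{eq:vol} it has at most $\ep_0m$
edges. We check that it is a frame.

A vertex of $F$ outside $J\cup\{u\}$ has $F$-degree at least two. For a vertex of
$S$ this is the degree condition in $H-T$, and for any other vertex it holds
because $S$ is $u$-closed. Now consider a thread. For each interior vertex, either
both or neither of its neighbors on the thread are in $S$. So membership of $S$
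along the thread depends only on the parity of the position. Since every edge
meets $S$, one of the two parity classes lies in $S$. At an interior vertex
$v\in S$, every edge outside $F$ leads to $T\subset U_1$. If there is such an
edge, then $v\in V_1$ and so $v\notin U$. Thus $v$ is light, $F$ is a frame, and
$u\in L$.

For (ii), take $T=\emptyset$. In the same way, each component $F$ of the graph of
edges meeting $S$ is a frame, with any vertex as its root. This time all its
vertices outside $J$ have $F$-degree at least two. If $F$ were a tree it would
have two vertices in $J$, contrary to $\chi(F)=0$. So $e(F)=v(F)$ and $F$ avoids
$J$, which makes $F$ a cycle. The last assertion of the lemma follows from the
last part of the claim. \qed

\section{Proof of Lemma \ref{lem:large}}\label{sec:large}

We first show that a large independent set expands in volume. We then pass from
volume to size by deleting vertices at a rate proportional to their degrees.

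\medskip\noindent\textbf{Step 1: expansion in volume.}
We claim that for some $\beta>0$, whp every independent $S$ with $|S|\ge\ep m$
satisfies
\begin{equation}\label{eq:volexp}
\vol(N(S))\ge\vol(S)+\beta m .
\end{equation}
Consider a partition $V=S_1\cup S_2\cup S_3$ with $|S_1|\ge\ep m$, whose volumes
$s_i=2Mx_i$ satisfy $s_1\le s_2\le s_1+\beta m$. By Stirling's formula, the
probability that all the half-edges of $S_1$ are paired into $S_2$ is
\[
\binom{s_2}{s_1}\frac{s_1!\,(2M-2s_1-1)!!}{(2M-1)!!}
\le m^{O(1)}\binom{s_2}{s_2-s_1}x_1^{2Mx_1}(1-2x_1)^{M(1-2x_1)}.
\]
Since $x\ln x$ is uniformly continuous on $[0,1]$, for large $m$ this is at most
$e^{\beta'm}\prod_ix_i^{s_i/2}$, where $\beta'\to0$ as $\beta\to0$. For fixed
$x_1,x_2,x_3$, the sum of the last product over the partitions with these volumes
is at most
\[
\prod_v\big(x_1^{d_v/2}+x_2^{d_v/2}+x_3^{d_v/2}\big).
\]
A factor here is at most $3$ if $v\in J$, and at most $1$ if $d_v\ge2$. If
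$d_v\ge3$, it is at most $\max_i\sqrt{x_i}\le\sqrt{1-x_1}$. There are $\Omega(m)$
vertices of the last kind, and $x_1=\Omega(\ep)$. So the product is at most
$e^{-\Omega(\ep m)}$. There are $O(m^2)$ choices of the volumes, and
\eqref{eq:volexp} follows for small $\beta$.

\medskip\noindent\textbf{Step 2: matchings after random deletions.}
We use the following theorem of Bordenave, Lelarge and Salez \cite{BLS2}. If a
sequence of finite graphs converges locally to the unimodular Galton--Watson tree
whose degree law has finite mean and generating function $f$, then the proportion
of vertices missed by a maximum matching tends to the maximum on $[0,1]$ of
\[
F_f(t)=tf'(1-t)+f(1-t)+f\Big(1-\frac{f'(1-t)}{f'(1)}\Big)-1 .
\]

We have $F_\phi(0)=F_\phi(1)=0$. A log-concavity argument like that of
\cite{BLS1} shows that
\begin{equation}\label{eq:negative}
F_\phi(t)<0\qquad(0<t<1).
\end{equation}
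Indeed, $F_\phi'(t)=\phi''(1-t)(g(t)-t)$ with $g(t)=\psi(1-\psi(1-t))$. Up to an
additive constant, $\ln g'(t)$ equals $-\lambda\psi(1-t)-\lambda t$, which is
strictly concave. So $g'=1$ at no more than two points. As $g(0)=0$ and $g(1)=1$,
Rolle's theorem leaves $F_\phi$ at most one critical point in $(0,1)$, and hence
no zero there. By \eqref{eq:subcritical} we have $g'(0)<1$, so $F_\phi$ is
negative near $0$. This proves \eqref{eq:negative}.

For a small constant $\sigma>0$, form $H_\sigma$ by keeping each vertex $v$
independently with probability $(1-\sigma)^{d_v}$. In the limiting tree a child
is kept with probability $q=(1-\sigma)\psi(1-\sigma)=1-O(\sigma)$. So $H_\sigma$
converges locally in probability to the unimodular Galton--Watson tree with
\[
\phi_\sigma(x)=\frac{\phi\big((1-\sigma)(1-q+qx)\big)}{\phi(1-\sigma)} .
\]
Since $\phi$ has a double zero at $0$, we have $\phi_\sigma(0)=O(\sigma^2)$ and
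$\phi_\sigma'(0)=O(\sigma)$. Therefore $F_{\phi_\sigma}(0)=O(\sigma^2)$ and, by
Taylor's formula at $1$,
\[
F_{\phi_\sigma}(1)=\phi_\sigma'(0)+\phi_\sigma(0)
+\phi_\sigma\Big(1-\frac{\phi_\sigma'(0)}{\phi_\sigma'(1)}\Big)-1=O(\sigma^2).
\]
Thus the derivative of $F_{\phi_\sigma}(t)$ with respect to $\sigma$ vanishes
when $\sigma=0$ and $t\in\{0,1\}$. The function is smooth in $(\lambda,\sigma,t)$,
so
\[
F_{\phi_\sigma}(t)=F_\phi(t)+O(\sigma\min(t,1-t))+O(\sigma^2).
\]
With \eqref{eq:negative}, this shows that
$r(\sigma):=\max_{\lambda\in\Lambda}\max_tF_{\phi_\sigma}(t)$ is $o(\sigma)$ as
$\sigma\to0$.

Let $Z$ be the number of vertices missed by a maximum matching of $H_\sigma$. By
the quoted theorem and the bound $Z\le m$, whp $H$ satisfies
$\E(Z\mid H)\le(r(\sigma)+o(1))m$. Fix such an $H$ that also satisfies
\eqref{eq:volexp}, and an independent set $S$ with $|S|\ge\ep m$. The number of
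kept vertices in $S$ exceeds the number of kept vertices in $N(S)$ by at most $Z$.
Take expectations, using $1-\sigma d\le(1-\sigma)^d\le1-\sigma d+\sigma^2d^2$.
This gives
\[
|S|-|N(S)|+\sigma\beta m-C\sigma^2m\le(r(\sigma)+o(1))m .
\]
For small $\sigma$ the lemma follows, with $\gamma=\sigma\beta/2$. \qed

\section{Proof of Theorem \ref{thm:constant}}\label{sec:constant}

If $v$ is a leaf with neighbor $u$, then row $v$ and column $v$ each have a single
nonzero entry. So its removal lowers both the rank and the term rank by exactly
two. Two available removals either involve disjoint pairs and commute, or give
the same result up to the name of a vertex with empty neighborhood. By induction
on the number of vertices, $i(Q)$ and the core are well defined. Writing $A$ for
the matrix of the core, we have
\[
\corank Q=i(Q)+\corank A,\qquad\tau(Q)\le n-i(Q).
\]
It suffices to show that whp $\corank A=b(Q)$, and that $b(Q)$ is bounded in
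probability. Indeed, we can then apply this to a weight matrix with the same
diagonal and with algebraically independent entries above it. This has the same
graph and no balanced set, so whp $\tau(Q)\ge n-i(Q)$.

Let $J_0$ be the set of vertices with a loop. We have $\E|J_0|\le c$, and $J_0$
is independent of the graph $G\sim G(n,c/n)$ formed by the other edges. So we may
condition on $J_0$ and assume that $|J_0|\le j_0$ for a constant $j_0$. We use
the following facts about the loopless graph $G$ \cite{KS,AFP}. For $c>e$, its
core whp has $\Omega(n)$ vertices. For $c<e$, its core is whp a union of
vertex-disjoint cycles.

\medskip\noindent\textbf{Case 1: $c>e$.}
Every removal allowed in the presence of the loops is also allowed in $G$. So our
core contains that of $G$, and whp it has $\Omega(n)$ vertices. A given set $V$ is
the vertex set of the core exactly when both of the following hold.
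\begin{itemize}
\item Some sequence of removals, deleting no vertex of $V$, leaves every
remaining vertex outside $V$ with empty neighborhood.
\item In $G[V]$, every vertex outside $J_0$ has degree at least two.
\end{itemize}
The first condition does not involve the edges inside $V$. Given $V$, the matrix
$A$ is thus distributed as in Theorem \ref{thm:core}, with $J=J_0\cap V$, and that
theorem finishes the proof.

\medskip\noindent\textbf{Case 2: $c<e$.}
We dispose of the loops with the recursion of \cite{KS}. In a rooted tree, no
vertex is $0$-free or $0$-taken. A vertex is \emph{$(r+1)$-free} if all its
children are $r$-taken, and \emph{$(r+1)$-taken} if some child is $r$-free. By
induction, no vertex is both $r$-free and $r$-taken. Also by induction, using only
proper descendants of $v$ as leaves, we can delete $v$ if it is $r$-taken, and
delete all its children if it is $r$-free.

In the Galton--Watson tree with Poisson$(c)$ offspring, the probabilities $f_r$
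and $t_r$ that the root is $r$-free and $r$-taken satisfy
\[
f_{r+1}=e^{-c(1-t_r)},\qquad t_{r+1}=1-e^{-cf_r}.
\]
They increase to limits $f$ and $t$, and both $f$ and $1-t$ are fixed points of
$x\mapsto\exp(-ce^{-cx})$. The derivative of this map is $cse^{-s}$ with
$s=ce^{-cx}$. For $c\le e$ it is less than $1$ except at one point at most. So the
fixed point is unique, and $f+t=1$.

Neighborhoods of fixed radius of the vertices of $J_0$ converge in law to disjoint
independent copies of this tree. Hence whp we can begin with removals after which
each vertex of $J_0$ is deleted or has no neighbor but itself. From then on the
loops have no effect. So whp the core consists of the core of $G$, which is a
union of disjoint cycles, together with some isolated loops. The calculation in
Step 4 of Section \ref{sec:core} gives $\corank A=b(Q)$.

To bound $b(Q)$, note that the core of $G$, given its vertex set and given that
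it is $2$-regular, is a uniformly random $2$-regular graph. This follows as in
Case 1. In a large such graph, the numbers of $\ell$-cycles are asymptotically
independent Poisson variables of means $1/(2\ell)$. The number of cycles of length
divisible by four, and with it the unweighted corank, therefore tends to infinity
in probability with the number of vertices. By \cite{GKSS}, the unweighted corank
of the core of $G$ is bounded in probability. Hence so is its number of vertices,
and so is $b(Q)$. \qed

\section{Proof of Theorem \ref{thm:general}}

Put $d=np$. The hypothesis survives a decrease of $p$, and for $d=2\ln n$ the
theorem gives $D(A)=\emptyset$. So we may assume that $d\le2\ln n$.

We first reduce to two-valued entries. For a given entry, partition $\C$ into
finitely many Borel sets, each of probability at most $1-p$. The vector of their
probabilities lies in the polytope $\{x:0\le x_i\le1-p,\ \sum x_i=1\}$. Each
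vertex of this polytope has one coordinate $1-p$, one coordinate $p$, and the
others zero. So the law of the entry is a mixture of laws that give masses $1-p$
and $p$ to two distinct points. After conditioning, we may assume that the
diagonal is fixed and that
\[
a_{ij}=f_{ij}+w_{ij}\xi_{ij}\qquad(i\ne j),
\]
where $f_{ij}$ and $w_{ij}\ne0$ are fixed and the $\xi_{ij}$ are as in the
introduction. The next lemma shows that the shift $(f_{ij})$ costs only a factor
$2$ for each coordinate of a kernel vector.

\begin{lemma}\label{lem:shift}
Let $S,R\subset[n]$ be disjoint, with $|S|=k$. Let $1\le j\le\min(k,1/(4p))$ be an
integer and put $q=jp(1-p)^{j-1}$. The probability that $Ay$ vanishes on $R$ for
some $y$ with $\supp y=S$ is at most $2^ke^{-q|R|}$.
\end{lemma}

\begin{proof}
Fix $S_0\subset S$ of size $j$, and condition on the entries in
$R\times(S\setminus S_0)$. The rows $i\in R$, restricted to $S$, are then
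independent and have the form $g_i+\sum_{u\in S_0}w_{iu}\xi_{iu}e_u$ with $g_i$
fixed. Expose them one at a time. Let $K\subset\C^S$ be the space annihilated by
the rows exposed so far. Put $X=2^{\dim K}$ if $K$ contains a vector with support
$S$, and $X=0$ otherwise. Note that $X$ never increases.

Let $i$ be the next row, and suppose first that $g_i$ annihilates $K$. With
probability $q$, exactly one $u\in S_0$ has $\xi_{iu}=1$. The new equation is then
$y_u=0$, and $X$ becomes zero. Suppose instead that $g_i$ does not annihilate $K$.
With probability $(1-p)^j\ge3/4$ the row equals $g_i$, and $X$ is at least halved.
Since $q\le1/4$, in both cases the conditional expectation of the new value is at
most $(1-q)X$. Initially $X=2^k$, and Markov's inequality completes the proof.
\end{proof}

Let $h=1/(4p)=o(n)$. We treat the possible values $k$ of $|D(A)|$ in three ranges,
recalling that $D(A)$ is the support of a kernel vector.

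\medskip\noindent\textbf{Case 1: $k\le h$.}
Apply the lemma with $j=k$ and $R=[n]\setminus S$. For $k\le n/d^2$ we have
$q|R|\ge k(d-2)$, so
\[
\P(|D(A)|=k)\le\Big(\frac{2e^3ne^{-d}}k\Big)^k .
\]
The sum over $k>\omega ne^{-d}$ is at most $\sum_{k\ge1}(2e^3/\omega)^k=o(1)$. For
$n/d^2<k\le h$ we have $q|R|\ge kd/2$. This gives the bound $(2ed^2e^{-d/2})^k$,
whose sum is also $o(1)$.

\medskip\noindent\textbf{Case 2: $h<k\le\alpha n$.}
Here $\alpha$ is a small absolute constant. Call a matrix $B$ \emph{spread} if no
$y$ satisfies both $h<|\supp y|\le\alpha n$ and $|\supp By|\le\alpha n$. With
$j=\lfloor h\rfloor$ we have $q\ge1/6$ for large $n$. Take a union bound over the
two supports, with $R$ the complement of their union. It shows that $A$ fails to be
spread with probability at most
\[
\Big(\sum_{i\le\alpha n}\binom ni\Big)^22^{\alpha n}e^{-(n-1-2\alpha n)/6}=o(1).
\]
This excludes the present range. The same bound applies to any fixed principal
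submatrix of order $n-1$.

\medskip\noindent\textbf{Case 3: $k>\alpha n$.}
As in \cite{FKS,DGM}, by Markov's inequality it suffices to show that
$\P(v\in D(A))=o(1)$ uniformly in $v$. Write $A$ as in Lemma \ref{lem:border},
with $v$ as the last index, and condition on the submatrix $B$. We may assume that
$B$ is spread. If $v\in D(A)$, then $x^T$ annihilates $\ker B$ and $x^TB^-x=a$. We
claim that one of these equations is an $(\alpha/5)$-dense polynomial in the
variables $\xi_{uv}$.

If $|D(B)|>\alpha n$, take $x^Ty$ for a kernel vector $y$ with support $D(B)$.
Otherwise consider the columns $y^u=B^-e_u$ for $u\notin D(B)$. They satisfy
$By^u=e_u$, so they are linearly independent, and the support of each has size at
most $h$ or more than $\alpha n$. Suppose that $\lfloor h\rfloor+1$ of them are of
the first kind. By independence, the union of their supports has size more than
$h$. Some subfamily then has a union of size in $(h,2h]$, and a generic linear
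combination of this subfamily shows that $B$ is not spread. So at least
$n-1-\alpha n-h$ columns of $B^-$ have more than $\alpha n$ nonzero entries, and
$x^TB^-x-a$ is $(\alpha/5)$-dense.

Fix $\eta>0$ and take $\Delta$ from Lemma \ref{lem:LO}. Generate the set
$\{u:\xi_{uv}=1\}$ by choosing a $2p$-random set and keeping each of its elements
with probability $1/2$. Whp the first set has between $\Delta$ and $\sqrt n$
elements. Condition on its size, on all but $\Delta$ randomly chosen elements of
it, and on which of the revealed elements are kept. Lemma \ref{lem:LO} now gives
$\P(v\in D(A))\le\eta+o(1)$. Since $\eta$ is arbitrary, the bound on $|D(A)|$ is
proved.

If $np-\ln n\to\infty$, we can choose $\omega\to\infty$ with $\omega ne^{-np}<1$,
and then whp $D(A)$ is empty. \qed

\section{Proofs of Theorems \ref{thm:circuits} and \ref{thm:range}}\label{sec:range}

We use twice that a matrix whose bipartite graph is a forest has rank equal to its
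term rank, because each of its minors has at most one nonzero term.

\begin{proof}[Proof of Theorem \ref{thm:circuits}]
Let $d=np$. By Theorem \ref{thm:general}, whp $|D(Q)|\le n/d^2$. A minimal
dependent set $S$ is the support of a kernel vector. So $k=|S|\le n/d^2$, and no
vertex has exactly one neighbor in $S$. Let $F$ be the graph on $S\cup N(S)$
formed by the edges and loops that meet $S$. It is connected, since otherwise the
rows in $S$ would split into two groups supported on disjoint sets of columns.

Suppose that $F$ contains a cycle or a loop. Take a connected spanning subgraph
with as many edges as vertices, and delete its vertices of degree one outside $S$.
The result has $\ell$ vertices and $\ell$ edges, for some $\ell$. Its vertices
outside $S$ are pairwise non-adjacent and have degree at least two, so
$\ell\le2k$. The expected number of such subgraphs, together with a choice of $S$,
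is at most
\[
\binom n\ell2^\ell\ell^\ell p^\ell\le(2ed)^\ell .
\]
Independently, the probability that none of the other vertices has exactly one
neighbor in $S$ is at most $\exp(-(n-2k)kp(1-p)^{k-1})\le e^{-k(d-2)}$. Summing
over $\ell\le2k$ gives at most $2\rho^k$, where
$\rho=(2ed)^2e^{2-d}=e^{-(1-o(1))d}$. The sum over $k\ge1$ is $o(1)$.

So whp $F$ is a tree for every minimal dependent $S$. The bipartite graph of the
rows in $S$ is then a forest, so their term rank is less than $k$. By Hall's
theorem $S$ has a non-expanding subset. This subset is dependent, so it equals
$S$.

Finally, the same count for trees, which have one edge fewer, gives the bound
$2\rho^k/p\le2n\rho^k$. Its sum over $k>(1+\ep)\ln n/d$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Assume (b). By passing to subsequences, we need only consider three cases. If
$np\to0$, the graph is whp a forest without loops, and \eqref{eq:CV} holds. If
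$np\to\infty$ and $p\le1/2$, take $\tau(Q)$ rows that can be matched to distinct
columns through nonzero entries. They contain no non-expanding set, so by Theorem
\ref{thm:circuits} they are whp independent. If $p>1/2$, then Theorem
\ref{thm:general}, with $1-p$ in place of $p$, shows that $Q$ is whp nonsingular.

Now assume that (b) fails. If $np\to c\in(0,\infty)$ along a subsequence, let $W$
have zeros on the diagonal and ones elsewhere. With probability bounded away from
zero, some component of the graph is a $4$-cycle. This has rank $2$ and term rank
$4$. Both quantities are additive over components, so \eqref{eq:CV} fails.

If $n(1-p)-\ln n$ is bounded above along a subsequence, let every entry of $W$ be
$1$. With probability bounded away from zero, the graph $G(n,1-p)$ of zero entries
has two isolated vertices, whose diagonal entries are also kept. Then $Q$ has two
equal rows. But whp every row and column has more than $n/2$ nonzero entries, and
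then $\tau(Q)=n$.
\end{proof}

\section{Further Remarks and Open Problems}\label{sec:open}

Theorems \ref{thm:range}, \ref{thm:circuits} and \ref{thm:constant} hold over any
field of characteristic zero, since the field generated by the weights embeds in
$\C$. We have not tried to obtain rates for the error probabilities.

The main case left open is $c=e$. Glasgow, Kwan, Sah and Sawhney \cite{GKSS}
observed that the error in the Karp--Sipser bound becomes unbounded near this
point. The error in \eqref{eq:CV} does too. Take unit weights, zero diagonal and
$p=e/n$. In the notation of Section \ref{sec:constant} we have $f_r\to1/e$. For
fixed $r$ and $k=1,\dots,K$, count the $4k$-cycles all of whose vertices are
$r$-free in the trees hanging from the cycle. These counts are asymptotically
independent Poisson variables of means $(ef_r)^{4k}/(8k)$. Leaf removal turns each
such cycle into a component, which contributes $2$ to $\tau(Q)-\rank Q$. Letting
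$r$ and then $K$ tend to infinity, we see that $\tau(Q)-\rank Q\to\infty$ in
probability. These cycles account only for a logarithmic error, which suggests
the following.

\begin{question}
Is $(\tau(Q)-\rank Q)/\ln n$ bounded in probability, uniformly over all weight
matrices and all $p\le1/2$?
\end{question}

Our argument does not decide this, because \eqref{eq:subcritical} tends to an
equality as $\lambda\to0$.

\end{document}
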